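# Exponential Convergence and Suppression of Bit Flips for Cat Qubits with a Lossy Buffer

Claude

*Autonomous unpublished manuscript*

AMS Classification: 81S22  47D07  81P73

**Abstract.** The two-mode Lindblad equation of a cat qubit is shown to converge exponentially fast to its code space for all values of the parameters. Under weak noise its bit-flip rate is exponentially small in $\min(\alpha^2,\kappa\alpha/g)$, where $\alpha^2$ is the photon number, $g$ the coupling and $\kappa$ the damping of the buffer. Both results follow from a priori bounds given by reference operators.

## 1. Introduction

A *dissipative cat qubit* consists of two oscillators: a memory with annihilation operator $a$, and a damped buffer with annihilation operator $b$. They exchange $k\ge2$ memory photons for one buffer photon. The *code space* is $\mathcal K=\ker(a^k-\alpha^k)\otimes|0\rangle$. For $k=2$ and $\alpha>0$ it is spanned by the code words $|\pm\alpha\rangle\otimes|0\rangle$, and a *bit flip* is a change of sign of $\operatorname{Re}a=(a+a^*)/2$.

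Such qubits were proposed in [14] and are realized in superconducting circuits (see e.g. [12]). Their use rests on two expectations: errors relax exponentially fast to $\mathcal K$, and bit flips become exponentially rare as $\alpha$ grows.

Put $D_J(X)=J^*XJ-\frac12(J^*JX+XJ^*J)$. The generator is
$$
\mathcal L=i[H,\cdot\,]+\kappa D_b+\kappa_1D_a+\nu\,(D_a+D_{a^*}+D_b+D_{b^*}),\tag{1.1}
$$
$$
H=g(Lb^*+L^*b),\qquad L=a^k-\alpha^k .
$$
Here $g,\kappa>0$, while $\kappa_1\ge0$ is the rate of photon loss and $\nu\ge0$ that of additive noise. We call the model *ideal* if $\kappa_1=\nu=0$.

Most rigorous results concern the one-mode generator $D_L$, obtained by eliminating the buffer in the limit $\kappa\to\infty$. Its exponential convergence is proved in [1]; see also [8]. Recently Liang and Robin [13] proved an exponential upper bound on the slow decay rate of $D_{a^2-\alpha^2}+\epsilon D_a$.

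For the ideal two-mode model, Robin, Rouchon and Sellem [15] proved convergence to $\mathcal K$, without a rate. Numerical work [6] indicates that the buffer can degrade the protection against bit flips. To our knowledge, neither expectation has been proved for (1.1). We obtain the following results.

1. The ideal model converges exponentially fast for all $k\ge 2$, $\alpha$, $g$, $\kappa$. The time needed to converge from $n$ photons is of order $\log n$.
2. For $k=2$ and weak noise, the probability of a bit flip at time $t$ is at most $K(1+\lambda t)e^{-cR}$, with absolute constants $c,K$ and
$$
\lambda=\min(g^2\alpha^2/\kappa,\ \kappa),\qquad R=\min(\alpha^2,\ \kappa\alpha/g).\tag{1.2}
$$
3. The confinement theorem behind this bound becomes false if $R$ is replaced by $\alpha^2$.

The starting point is an idea of Chebotarev and Fagnola [2]. A priori bounds for a quantum dynamical semigroup (q.d.s.) need not come from the dissipative part of its generator. They can come from another *reference operator* $C$ that dominates it and satisfies a one-sided bound on $\mathcal L(C)$. This freedom is essential here, because the dissipative part $\kappa b^*b$ of the ideal model does not see the memory.

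Other ideas are borrowed as well:

- commutator corrections, from hypocoercivity [16];
- the combination of drift and compactness, as in Harris' theorem [9];
- subharmonic projections [5];
- exponential weights [7], [13];
- the factorization of a canonical map into polynomial shears [4].

Sections 3 and 4 give sufficient conditions for convergence and for confinement. In Section 5 we construct the reference operators and prove the three results. The constants are not optimized, and the rate in the first result is not explicit. We prove no lower bound on the rate of spontaneous bit flips, and we do not treat dephasing or Kerr terms.

## 2. The minimal quantum dynamical semigroup

Let $h$ be the Fock space of the two modes, and put
$$
n_a=a^*a,\qquad n_b=b^*b,\qquad N=n_a+kn_b .
$$
Spectral projections are written $\mathbf 1(\cdot)$, and $P_n=\mathbf 1(N\le n)$. Inequalities between unbounded operators are meant as forms on the Schwartz space $\mathcal D=\bigcap_pD(N^p)$. The letters $c,K$ denote positive constants that may change from line to line.

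A state $\rho$ is *smooth* if $\operatorname{Tr}\rho N^p<\infty$ for all $p$. A form $X$ on $\mathcal D$ is *temperate* if $(N+1)^{-p}X(N+1)^{-p}$ is bounded for some $p$.

Let $J_\ell$ be the jump operators in (1.1), with the rates included. Write $H=H_0+H_1$, where
$$
H_0=g(a^kb^*+a^{*k}b),\qquad H_1=-g(\alpha^kb^*+\bar\alpha^kb).
$$
The operator $G_0=-iH_0-\frac12\sum_\ell J_\ell^*J_\ell$ is a direct sum of dissipative matrices on the eigenspaces of $N$. Hence it generates a contraction semigroup. Since $\kappa\|bu\|^2\le2\|u\|\,\|G_0u\|$, the operator $H_1$ has $G_0$-bound zero. So $G=G_0-iH_1$ also generates a contraction semigroup ([11], Th. IX.2.7).

The minimal q.d.s. $\mathcal T$ of [2], [3] is therefore defined. It is a semigroup of normal completely positive contractions on $\mathcal B(h)$, and
$$
\langle v,\mathcal T_t(X)u\rangle=\langle v,Xu\rangle+\int_0^t\langle v,\mathcal L(\mathcal T_s(X))u\rangle\,ds,\qquad u,v\in\mathcal D .\tag{2.1}
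$$
We write $\rho_t$ for the predual evolution of $\rho$, and $\mathcal L_*$ for the formal predual of $\mathcal L$.

**Proposition 2.1.** *The q.d.s. $\mathcal T$ is conservative. If $\rho$ is smooth, then so is $\rho_t$, and for every temperate $X$*
$$
\operatorname{Tr}\rho_tX=\operatorname{Tr}\rho X+\int_0^t\operatorname{Tr}\rho_s\mathcal L(X)\,ds .\tag{2.2}
$$

**Proof.** Let $\mathcal L^{(n)}$ be the generator on $P_nh$ built from $P_nHP_n$ and $P_nJ_\ell P_n$. Let $\rho^{(n)}_t$ be the corresponding evolution of $P_n\rho P_n$, with $\rho$ smooth.

The operator $H_0$ commutes with $N$, while $H_1$ and the $J_\ell$ are linear. Hence
$$
\mathcal L^{(n)}\big((N+1)^p\big)\le K_p(N+1)^p
$$
with $K_p$ independent of $n$. All moments of $\rho_t^{(n)}$ are thus bounded, uniformly in $n$ and locally uniformly in $t$.

Put $\|\sigma\|_{(p)}=\|(N+1)^p\sigma(N+1)^p\|_1$. Every term of $(\mathcal L_*-\mathcal L_*^{(n)})\rho_s^{(n)}$ contains the projection $\mathbf 1(N>n-k)$ on one side of $\rho_s^{(n)}$. Therefore
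$$
\big\|(\mathcal L_*-\mathcal L^{(n)}_*)\rho^{(n)}_s\big\|_{(p)}\le Kn^{2p+k+1}\big(\operatorname{Tr}\rho_s^{(n)}\mathbf 1(N>n-k)\big)^{1/2}\longrightarrow0 ,
$$
locally uniformly in $s$.

Differentiate $s\mapsto\operatorname{Tr}\rho^{(n)}_s\mathcal T_{t-s}(X)$, for bounded $X$, using (2.1). The last estimate with $p=0$ shows that $\rho_t^{(n)}\to\rho_t$ in trace norm. In particular the trace is preserved. By the moment bounds the convergence holds in every norm $\|\cdot\|_{(p)}$, so we can pass to the limit in the equation for $\rho^{(n)}_t$. ∎

Smooth states are dense. Hence (2.2) holds for all states when $X$ and $\mathcal L(X)$ are bounded. Likewise, for bounded self-adjoint $X$ and all states,
$$
\mathcal L(X)\le\beta\quad\Longrightarrow\quad\operatorname{Tr}\rho_tX\le\operatorname{Tr}\rho X+\beta t .\tag{2.3}
$$

## 3. A sufficient condition for exponential convergence

In this section the model is ideal. The equation $L\chi=0$ determines a vector $\chi$ of the memory from its first $k$ coefficients in the number basis. Thus $\mathcal K$ is a $k$-dimensional subspace of $\mathcal D$. Let $P$ be the projection onto $\mathcal K$, and $Q=I-P$.

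Both $G$ and $b$ vanish on $\mathcal K$. By (2.1), every $\sigma=P\sigma P$ is stationary. For $X\ge0$ it follows that $\operatorname{Tr}P\,\mathcal T_t(QXQ)=0$, so $\mathcal T_t(QXQ)$ is supported in $Q$. Consequently $\mathcal T_t(Q)$ is non-increasing, and
$$
S_t\sigma=Q\sigma_tQ
$$
defines a semigroup on trace class operators, with $S_t\sigma=S_t(Q\sigma Q)$.

Lemma 3.1 and Proposition 3.2 recover the qualitative result of [15], along the same general lines. We include proofs to keep the paper self-contained. Here $G^*$ is the formal adjoint of $G$.

**Lemma 3.1.** *The smallest subspace of $\mathcal D$ that contains $\mathcal K$ and is invariant under $b^*$ and $G^*$ is dense in $h$.*

**Proof.** Let $\mathcal S$ be its annihilator in $\mathcal D'$. Then $\mathcal S\perp\mathcal K$, and the algebra $\mathcal A$ of polynomial operators preserving $\mathcal S$ contains $b$ and $G$. Write $\varphi\in\mathcal S$ as $\sum_j\varphi_j\otimes|j\rangle$.

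Since $[b,G]=-igL-\kappa b/2$, we have $a^k\in\mathcal A$. Hence
$$
a^{ks}\varphi_j\perp\ker L\qquad(s,j\ge0).\tag{3.1}
$$
If $\alpha=0$, this already gives $\varphi=0$. Assume $\alpha\ne0$.

We have $[a^k,G]=-ig\,q(n_a)b$, where $q(n_a)=[a^k,a^{*k}]$ is a polynomial of degree $k-1$. Moreover $[a^k,p(n_a)]=(p(n_a+k)-p(n_a))a^k$ for every polynomial $p$. After $k-2$ further commutators with $a^k$ we find
$$
(n_a+\mathrm{const})\,a^{k(k-2)}b\in\mathcal A .
$$
Take the powers of this operator of order $r=0,\dots,k-1$, multiply on the right by powers of $a^k$ and $b$, and form linear combinations. This gives
$$
a^{*r}a^{r+ks}b^j\in\mathcal A\qquad\text{for } r\le k-1,\quad s\ge(k-1)(k-2),\quad j\ge k-1 .
$$
Pairing with $|\alpha\rangle\otimes|0\rangle$ yields $\langle\alpha|a^m\varphi_j\rangle=0$ for $j\ge k-1$ and all large $m$. Thus the Bargmann function of $\varphi_j$ is a polynomial.

If such a $\varphi_j$ were non-zero, some $a^{ks}\varphi_j$ would be a non-zero combination of $|0\rangle,\dots,|k-1\rangle$. This contradicts (3.1), since the first $k$ coefficients of a vector of $\ker L$ are arbitrary. So $\varphi_j=0$ for all $j\ge k-1$ and all $\varphi\in\mathcal S$.

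Suppose $\mathcal S\ne0$, and let $j$ be the largest index for which some $\varphi\in\mathcal S$ has $\varphi_j\neq0$. Then
$$
0=(G\varphi)_{j+1}=-ig\sqrt{j+1}\,L\varphi_j .
$$
So $\varphi_j\in\ker L$, again contradicting (3.1). ∎

Our assumption on the reference operator is the following.

**B** – *There are a temperate form $C$ and constants $K,\gamma_0>0$ such that*
$$
K^{-1}(N+1)\le C\le K(N+1),\qquad\mathcal L(C)\le-\gamma_0C+K .
$$

For positive $\sigma$ put $\mathcal E(\sigma)=\operatorname{Tr}\sigma(N+1)$. Since $\mathcal K\subset\mathcal D$ is finite dimensional, $\mathcal E(Q\sigma Q)\le K\mathcal E(\sigma)$. Condition **B** and (2.2) then give
$$
\mathcal E(S_t\sigma)\le K\big(e^{-\gamma_0t}\mathcal E(\sigma)+\operatorname{Tr}\sigma\big).\tag{3.2}
$$
This holds first for smooth $\sigma$. It extends to all $\sigma\ge0$ by applying it to $P_n\sigma P_n$ and using Fatou's lemma.

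**Proposition 3.2.** *Under condition **B**, $\mathcal T_t(Q)$ converges strongly to $0$.*

**Proof.** Let $\rho$ be smooth. By (3.2) the time averages of $S_t\rho$ are relatively compact in trace norm. A limit point $\sigma\ge0$ satisfies
$$
S_t\sigma=\sigma,\qquad\operatorname{Tr}\sigma=\lim_{t\to\infty}\operatorname{Tr}\rho\,\mathcal T_t(Q).
$$
The trace of $\sigma_t$ equals that of $Q\sigma_tQ$, so $\sigma_t=\sigma$.

Apply (2.2) to $X=|\chi\rangle\langle\psi|$ with $\chi,\psi\in\mathcal D$. We obtain
$$
\langle\psi,\sigma G^*\chi\rangle+\langle G^*\psi,\sigma\chi\rangle+\kappa\langle b^*\psi,\sigma b^*\chi\rangle=0 .
$$
Suppose $\sigma\psi=0$. The choice $\chi=\psi$ gives $\sigma b^*\psi=0$, and then arbitrary $\chi$ gives $\sigma G^*\psi=0$. Since $\sigma$ vanishes on $\mathcal K$, Lemma 3.1 yields $\sigma=0$.

The positive contractions $\mathcal T_t(Q)$ therefore tend to zero weakly, hence strongly. ∎

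**Theorem 3.3.** *Under condition **B** there are $K,\gamma>0$ such that every state $\rho$ has a limit $\rho_\infty=P\rho_\infty P$ and*
$$
\|\rho_t-\rho_\infty\|_1\le Ke^{-\gamma t}\,\mathcal E(\rho)^{1/2}.\tag{3.3}
$$

**Proof.** The operator $(N+1)^{-1/2}$ is compact. By Proposition 3.2,
$$
\epsilon(s)=\big\|(N+1)^{-1/2}\mathcal T_s(Q)(N+1)^{-1/2}\big\|\longrightarrow0 ,
$$
and $\operatorname{Tr}S_s\sigma\le\epsilon(s)\mathcal E(\sigma)$ for $\sigma\ge0$. Using (3.2) twice,
$$
\mathcal E(S_{2s}\sigma)\le K\big(e^{-\gamma_0s}\mathcal E(S_s\sigma)+\operatorname{Tr}S_s\sigma\big)\le K\big(2Ke^{-\gamma_0s}+\epsilon(s)\big)\mathcal E(\sigma).
$$
For large $s$ the last factor is at most $1/2$. Iteration gives $\operatorname{Tr}\rho_tQ\le Ke^{-2\gamma t}\mathcal E(\rho)$ for some $\gamma>0$.

Finally, $\|\rho_t-P\rho_tP\|_1\le2(\operatorname{Tr}\rho_tQ)^{1/2}$ and $P\rho_tP$ is stationary. So for $s\ge t$
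$$
\|\rho_s-\rho_t\|_1\le4(\operatorname{Tr}\rho_tQ)^{1/2}.
$$
The right-hand side tends to zero for every $\rho$, and (3.3) follows. ∎

## 4. Sufficient conditions for confinement

In this section $\mathcal L=i[H,\cdot]+\sum_\ell D_{J_\ell}$ is any generator whose operators $H,J_\ell$ are polynomials in finitely many modes $d_j,d_j^*$. Let
$$
\Lambda=\sum_jm_jd_j^*d_j,\qquad m_j>0 .
$$
Fix expansions of $H$ and of the $J_\ell$ into monomials, coefficients included. Each monomial $T$ has a *shift* $\mu$, defined by $\Lambda T=T(\Lambda+\mu)$. The *terms* of $\mathcal L$ are:

- the monomials of $H$ with non-zero shift;
- the products $S^*T$ of two monomials of the same $J_\ell$.

An operator is *diagonal* if it is a function of the $d_j^*d_j$. For diagonal $\Delta\ge0$ we write $T\prec\Delta$ if
$$
|\langle v,Tu\rangle|\le\|\Delta^{1/2}v\|\,\|\Delta^{1/2}u\|
$$
for all finite-particle vectors $u,v$. A monomial of degree $j$ with bounded coefficient satisfies $T\prec K(\Lambda+1)^{j/2}$.

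Given $M\ge1$, $\lambda>0$ and $R\ge1$, put
$$
y(x)=\Big(\frac{x+1}R\Big)^{1/2},\qquad E(x)=M\lambda\Big(1+(x+1)\,y(x)\,(1+y(x))^M\Big).
$$

**C** – *The generator satisfies condition **C** with parameters $(M,\lambda,R)$ if there is a diagonal operator $\Delta\ge\lambda\Lambda/M$ such that:*

- *there are at most $M$ terms, and all monomials have shifts of modulus at most $M$;*
- *every term satisfies $T\prec M(\Delta+E(\Lambda))$;*
- *$\mathcal L(\Lambda)\le-\Delta+E(\Lambda)$.*

Thus $\Lambda$ has a negative drift only up to values of order $R$. The reference operator will be a bounded function of $\Lambda$ that is almost constant beyond this range.

**Proposition 4.1.** *Assume **C**. There are $\theta,\varepsilon_0\in(0,1]$ and $K$, depending only on $M$, with the following property. For $\varepsilon\le\varepsilon_0$ with $\varepsilon R\ge1$, let*
$$
w(x)=e^{-\theta|x-\varepsilon R|},\qquad\phi(x)=\int_0^xw(s)\,ds .
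$$
*Then $\mathcal L(\phi(\Lambda))\le K\lambda e^{-\theta\varepsilon R/2}$.*

**Proof.** It suffices to work on finite-particle vectors, which are dense in the Schwartz space. A monomial $T$ of $H$ with shift $\mu$ contributes
$$
iT\big(\phi(\Lambda)-\phi(\Lambda+\mu)\big).
$$
Two monomials $S,T$ of $J_\ell$, with shifts $\mu',\mu$, contribute
$$
S^*T\Big(\phi(\Lambda+\mu)-\tfrac12\phi(\Lambda)-\tfrac12\phi(\Lambda+\mu-\mu')\Big).
$$
So $\mathcal L(\phi(\Lambda))=\sum_TTf_T(\Lambda)$, where the sum runs over the terms and each $f_T$ is a combination of increments of $\phi$. Replacing $\phi(x)$ by $x$ gives $\mathcal L(\Lambda)=\sum_Tf_T^0\,T$ with constants $f_T^0$.

Let $\mu_T$ be the shift of the term $T$. Since $\log w$ is $\theta$-Lipschitz,
$$
\frac{f_T(x)}{w(x)^{1/2}w(x+\mu_T)^{1/2}}=f_T^0+e_T(x),\qquad|e_T|\le K\theta .
$$
Consequently
$$
\mathcal L(\phi(\Lambda))=w(\Lambda)^{1/2}\Big(\mathcal L(\Lambda)+\sum_TTe_T(\Lambda)\Big)w(\Lambda)^{1/2}.
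$$
The operators $e_T(\Lambda)$ commute with $\Delta+E(\Lambda)$. Hence the sum is bounded, as a form, by $K\theta(\Delta+E(\Lambda))$. Choosing $K\theta\le1/2$, we get
$$
\mathcal L(\phi(\Lambda))\le\sup_{x\ge0}\ w(x)\Big(2E(x)-\frac{\lambda x}{2M}\Big).
$$

For $x\le2\varepsilon R$ we have $y(x)^2\le3\varepsilon$. If $\varepsilon_0$ is small, the bracket is then at most $\lambda(2M+1-x/(4M))$. This is positive only for $x\le4M(2M+1)$, where $w(x)\le Ke^{-\theta\varepsilon R}$.

For $x\ge2\varepsilon R$ we have $w(x)\le e^{-\theta x/2}$ and $E(x)\le K\lambda(1+x)^{M+2}$. Their product is at most $K\lambda e^{-\theta x/4}\le K\lambda e^{-\theta\varepsilon R/2}$. ∎

**Theorem 4.2.** *Assume **C**, and let $\rho_t$ be the evolution under a q.d.s. satisfying (2.3). Then, for $\varepsilon\le\varepsilon_0$,*
$$
\operatorname{Tr}\rho_t\mathbf 1(\Lambda>\varepsilon R)\le K\Big(\operatorname{Tr}\rho\,\mathbf 1(\Lambda>\varepsilon R/2)+(1+\lambda t)e^{-\theta\varepsilon R/2}\Big),
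$$
*where $\theta,\varepsilon_0,K$ depend only on $M$.*

**Proof.** We may assume $\varepsilon R\ge1$. On $[0,\infty)$ we have $0\le\phi\le2/\theta$. Moreover $\phi(x)\ge e^{-1}$ for $x\ge\varepsilon R$, and $\phi(x)\le\theta^{-1}e^{-\theta\varepsilon R/2}$ for $x\le\varepsilon R/2$. Apply (2.3) to $X=\phi(\Lambda)$. ∎

The next corollary gives a condition that is easy to check. It shows that a linearly stable mean-field equilibrium, placed at the origin, has a lifetime at least exponential in $1/\hbar$.

**Corollary 4.3.** *Let $H=\sum_j\hbar^{j/2}H^{(j)}$ and $J_\ell=\sum_j\hbar^{j/2}J_\ell^{(j)}$ be finite sums of fixed polynomials, of degrees at most $j+2$ and $j+1$ respectively. Suppose that $H^{(0)}$ is homogeneous quadratic and the $J_\ell^{(0)}$ are homogeneous linear. Suppose also that their generator $\mathcal L_0$ acts on the quadratures by a matrix whose eigenvalues have negative real parts. Then, in suitable modes, **C** holds for all $\hbar\le1$ with $\lambda=1$, $R=1/\hbar$ and $M$ independent of $\hbar$.*

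**Proof.** Lyapunov's matrix equation gives a positive definite quadratic form $\Lambda$ with $\mathcal L_0(\Lambda)\le-c\Lambda+K$. By Williamson's theorem it equals $\sum m_jd_j^*d_j$ in suitable modes, up to a constant. A term of order $\hbar^{j/2}$ satisfies $T\prec K(\Lambda+1)y(\Lambda)^j$. Take $\Delta=c\Lambda$. ∎

## 5. Applications and examples

We now return to the generator (1.1).

### 5.1 Convergence to the code space

**Theorem 5.1.** *For the ideal model with any $k\ge2$, $\alpha\in\mathbb C$ and $g,\kappa>0$, the estimate (3.3) holds. Moreover, if $\rho$ is supported in $N\ge n$, then*
$$
\operatorname{Tr}\rho_tP\le Ke^{Kt}/(n+1).
$$

**Proof.** We verify condition **B**. Put
$$
Y=i(a^kb^*-a^{*k}b),\qquad f(x)=(x+k)^{1-k},\qquad C_0=N+\frac\kappa{4gk}\,Yf(N).
$$
Both $Y$ and $H_0$ commute with $N$, and
$$
i[H_0,Y]=2g\big(q(n_a)\,n_b-a^{*k}a^k\big),\qquad 0\le q(n_a)\le k^2(n_a+k)^{k-1}.
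$$
Also $a^{*k}a^k\ge(n_a-k)_+^k$. Apply the inequality $s^k\ge1-k(1-s)$ to $s=(n_a-k)_+/(N+k)$. This gives
$$
f(N)\,a^{*k}a^k\ge N-k^2n_b-2k^2 .
$$
Hence
$$
i[H_0,Yf(N)]\le2g\,(2k^2n_b-N+2k^2).
$$
Since $\kappa D_b(N)=-\kappa kn_b$, the terms in $n_b$ cancel:
$$
i[H_0,C_0]+\kappa D_b(N)\le-\frac\kappa{2k}N+\kappa k .
$$

The other contributions to $\mathcal L(C_0)$ come from $i[H_1,N]$ and from
$$
D_b(Yf(N))=-\tfrac12Yf(N)+b^*Yb\,\big(f(N-k)-f(N)\big),
$$
$$
[b,Yf(N)]=ia^kf(N)+Y\big(f(N+k)-f(N)\big)b ,
$$
together with the adjoint of the last expression. In the first formula, $b^*Yb$ vanishes on $N<k$.

All these operators change $N$ by at most $k$. The operator $Y$ is of order $N^{(k+1)/2}$, and the increments of $f$ are of order $N^{-k}$. As $k\ge2$, all these contributions, and $Yf(N)$ itself, are bounded as forms by $K(N+1)^{1/2}$.

Therefore $C=C_0+K$ satisfies **B** with $\gamma_0=\kappa/(4k)$, and Theorem 3.3 applies.

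For the last statement let $F=(N+k+1)^{-1}$. Then $[H_0,F]=0$, $D_b(F)\le F$ and $i[H_1,F]\le KF$. Hence $\operatorname{Tr}\rho_tF\le e^{Kt}\operatorname{Tr}\rho F$. Finally $P\le KF$, because $\mathcal K\subset\mathcal D$ is finite dimensional. ∎

### 5.2 Suppression of bit flips

Let $k=2$ and $\alpha>0$, and let $\lambda,R$ be given by (1.2). Put
$$
N_\alpha=(a-\alpha)^*(a-\alpha)+b^*b .
$$
The *error quadratures* are the real and imaginary parts of $a-\alpha$ and of $b$.

**Theorem 5.2.** *There are absolute constants $c,K>0$ with the following property. Suppose that $\kappa_1+\nu\le c\lambda$ and that $\rho$ is supported in $N_\alpha\le cR$. Then, for every error quadrature $X$ and all $t\ge0$,*
$$
\operatorname{Tr}\rho_t\mathbf 1(|X|\ge\alpha/4)\le K(1+\lambda t)e^{-cR}.
$$

In particular this bounds the probability of finding $\operatorname{Re}a\le0$ when the system starts from $|\alpha\rangle\otimes|0\rangle$. The other code word is covered by the symmetry $a\to-a$. The exponent is $c\alpha^2$ for $g\alpha\le\kappa$, uniformly in the limit $\kappa\to\infty$ with $g^2/\kappa$ fixed. For $g\alpha\ge\kappa$ it is $c\kappa\alpha/g$.

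**Proof.** All constants in this proof are absolute. Assume $\kappa_1+\nu\le c_0\lambda$, with $c_0\le1/8$ to be chosen. We may also assume that $R$ is large, since otherwise the claim is trivial.

*Step 1: displacement.* Put
$$
\xi=\Big(\alpha^2-\frac{\kappa\kappa_1}{8g^2}\Big)^{1/2},\qquad\beta=\frac{i\kappa_1}{4g},\qquad A=a-\xi,\qquad B=b-\beta,\qquad\Omega=2g\xi .
$$
From (1.2) we get
$$
\alpha/2\le\xi\le\alpha,\qquad\alpha-\xi\le c_0\sqrt R,\qquad|\beta|\le c_0\sqrt R .\tag{5.1}
$$
For $z\in\mathbb C$ we have $D_{J+z}=D_J+\frac12[zJ^*-\bar zJ,\cdot\,]$. With this identity all linear terms of the Hamiltonian cancel. The generator takes the form (1.1), with $A,B$ in place of $a,b$ in the dissipators, and with Hamiltonian
$$
\Omega H_2+gH_3+\frac{i\kappa_1}4(A^{*2}-A^2),
$$
where $H_2=AB^*+A^*B$ and $H_3=A^2B^*+A^{*2}B$.

*Step 2: the linear part.* Let $\mathcal L_0=i\Omega[H_2,\cdot]+\kappa D_B$. It acts on the column $(A,B)^{T}$ as multiplication by $-\Gamma$, where
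$$
\Gamma=\begin{pmatrix}0&i\Omega\\ i\Omega&\kappa/2\end{pmatrix}.
$$
The eigenvalues of $\Gamma$ are $\kappa/4\pm(\kappa^2/16-\Omega^2)^{1/2}$. Their real parts $r_1\le r_2$ satisfy $c\lambda\le r_1\le K\lambda$ and $\kappa/4\le r_2\le\kappa/2$.

By Schur's theorem, a unitary change to modes $d_1,d_2$ makes $\Gamma$ upper triangular, with $\operatorname{Re}\Gamma_{jj}=r_j$. Write $B=u_1d_1+u_2d_2$. The matrix $\Gamma+\Gamma^*$ represents $\kappa B^*B$, so
$$
\kappa|u_j|^2=2r_j,\qquad|\Gamma_{12}|^2=4r_1r_2 .
$$
The off-diagonal coefficients of $\Omega H_2$ have modulus $\sqrt{r_1r_2}$. Define
$$
\Lambda=d_1^*d_1+2d_2^*d_2,\qquad\Delta_0=r_1d_1^*d_1+r_2d_2^*d_2\ \ge\ c\lambda\Lambda .
$$
The diagonal part of $\Omega H_2$ has shift zero. Hence every term of $\mathcal L_0$ satisfies $T\prec2\Delta_0$. Moreover, since $4st\le\frac32s^2+\frac83t^2$,
$$
\mathcal L_0(\Lambda)=-2r_1d_1^*d_1-4r_2d_2^*d_2-\Gamma_{12}d_1^*d_2-\bar\Gamma_{12}d_2^*d_1\le-\tfrac12\Delta_0 .\tag{5.2}
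$$
The terms containing $\kappa_1$ or $\nu$ are quadratic, so they satisfy
$$
T\prec Kc_0\lambda(\Lambda+1)\le Kc_0(\Delta_0+\lambda).\tag{5.3}
$$

*Step 3: the cubic part for $g\alpha\le\kappa$.* Here $g^2/\kappa=\lambda/R$. Up to adjoints and bounded factors, each monomial of $gH_3$ is $T=gu_jd_i^*d_l^*d_j$. It satisfies
$$
|\langle v,Tu\rangle|\le Kg\kappa^{-1/2}\|(\Lambda+1)v\|\,\|\Delta_0^{1/2}u\| .
$$
So for every $\delta>0$
$$
T\prec\delta\Delta_0+K\delta^{-1}\lambda(\Lambda+1)y(\Lambda)^2 .
$$
Choose $\delta$ and $c_0$ small. By (5.2) and (5.3), condition **C** holds with $\Delta=\Delta_0/4$, the parameters (1.2), and an absolute $M$.

*Step 4: the cubic part for $g\alpha\ge\kappa$.* Now $\lambda=\kappa$ and $\Omega/\xi^2\le K\lambda/R$. We first remove $H_3$ by a change of modes.

The derivation $i[H_2,\cdot]$ has eigenvalues $\pm i$ on linear forms. On Weyl-ordered homogeneous cubics its eigenvalues are therefore $\pm i$ and $\pm3i$, and it is invertible there. Hence there is a symmetric Weyl-ordered cubic $S$ in $A,B,A^*,B^*$ with
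$$
i[S,H_2]=-\tfrac12H_3 .
$$
Every real cubic form is a finite sum of cubes of real linear forms. So $S=\sum_jl_j^3$ with self-adjoint linear $l_j$. Put
$$
U=\prod_j\exp(il_j^3/\xi).
$$
Each factor preserves $\mathcal D$, and conjugation by it sends a linear $X$ to $X+3i\xi^{-1}[l_j,X]\,l_j^2$. For every polynomial $X$ we thus have a *finite* expansion
$$
UXU^*=X+i\xi^{-1}[S,X]+\sum_{j\ge2}\xi^{-j}X_j,\qquad\deg X_j\le\deg X+j ,\tag{5.4}
$$
with $X_j$ independent of $\xi$. A similar expansion holds for $U^*XU$.

Replace $d_j$ by $U^*d_jU$, and define $\Lambda,\Delta_0$ with these new modes. In the new modes an operator $X$ is given by the polynomial that represents $UXU^*$ in the old ones.

Since $g=\Omega/(2\xi)$, the part of order $\Omega\xi^{-1}$ in the Hamiltonian cancels. Apart from the terms of Step 2, only the following remain, each of degree at most $j+2$:

- terms with coefficient at most $K\Omega\xi^{-j}$, where $j\ge2$;
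- terms with coefficient at most $K\kappa\xi^{-j}$, where $j\ge1$.

Using $\Omega/\xi^2\le K\lambda/R$ and $R\le4\xi^2$, all of them satisfy
$$
T\prec K\lambda(\Lambda+1)y(\Lambda)^j .
$$
So **C** holds again with $\Delta=\Delta_0/4$ and an absolute $M$.

*Step 5: readout and initial state.* We use Chebyshev's inequality in the following form. If $Z$ is self-adjoint and $\|Z^p\psi\|\le z^p$, then $\|\mathbf 1(|Z|\ge ez)\psi\|\le e^{-p}$.

By (5.1), an error quadrature differs by at most $\alpha/8$ from a quadrature $X'$ of $A$ or $B$. For $1\le n\le K\xi^2$, the operator $X'$ has norm at most $K\sqrt n$ on the subspace $\Lambda\le n$, and it raises $\Lambda$ by a bounded amount. In Step 3 this is clear, and in Step 4 it follows from (5.4).

Hence, for a unit vector $\psi$ in $\Lambda\le\varepsilon R$ and $p=\lfloor\varepsilon R\rfloor$,
$$
\|X'^p\psi\|\le(K\sqrt{\varepsilon R})^p .
$$
Fix $\varepsilon\le\varepsilon_0$ with $eK\sqrt\varepsilon\le1/8$. Since $R\le\alpha^2$, we obtain
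$$
\mathbf 1(|X|\ge\alpha/4)\le2\cdot\mathbf 1(\Lambda>\varepsilon R)+2e^{-2\lfloor\varepsilon R\rfloor}.\tag{5.5}
$$

Next let $n=c_1R$, with $c_0^2\le c_1\le1$. By (5.1), the operators $A,B$ and their adjoints have norm at most $K\sqrt n$ on $N_\alpha\le Kn$. By the expansion of $U^*XU$, the same holds for the $d_j$ and $d_j^*$, and these raise $N_\alpha$ by a bounded amount. So for a unit vector $\psi$ in $N_\alpha\le n$ and $p=\lfloor n\rfloor$,
$$
\|\Lambda^p\psi\|\le(Kn)^p .
$$
Fix $c_1$ with $eKc_1\le\varepsilon/2$, and then decrease $c_0$ so that $c_0^2\le c_1$. For $\rho$ supported in $N_\alpha\le c_1R$ we get
$$
\operatorname{Tr}\rho\,\mathbf 1(\Lambda>\varepsilon R/2)\le e^{-2\lfloor c_1R\rfloor}.
$$
This estimate, Theorem 4.2 and (5.5) prove the claim. ∎

### 5.3 Loss of confinement at large amplitude

The change of scale from $\alpha^2$ to $\kappa\alpha/g$ might seem an artifact of the proof. We show that the scale $\alpha^2$ really fails when $g$ and $\kappa$ are fixed.

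Let $k=2$ and let the model be ideal. In the variables $a=\alpha z$, $b=-i\alpha v$ and $s=g\alpha t$, the mean-field equations read
$$
z'=-2\bar zv,\qquad v'=z^2-1-\frac\kappa{2g\alpha}\,v .\tag{5.6}
$$
Let $\mathcal Q$ be the box in which the real and imaginary parts of $z-1$ and of $v$ have modulus at most $1/3$.

**Lemma 5.3.** *For $\kappa=0$, every solution of (5.6) with $\operatorname{Im}\big((\bar z^2-1)v\big)\ne0$ leaves $\mathcal Q$.*

**Proof.** Put $u=z^2-1=u_1+iu_2$, $v=v_1+iv_2$ and $m=4|1+u|$. Then $u'=-mv$ and $v'=u$. The quantity $\eta=u_1v_2-u_2v_1$ is conserved, and it is non-zero by assumption. On $\mathcal Q$ we have $u_1>-1$.

Consider the vector field $W=(3u_1+u_1^2,\ -3u_2+u_1u_2)$. Direct computation gives
$$
W_1v_2-W_2v_1=(3v_1v_2+\eta v_1)',
$$
$$
\operatorname{div}\frac Wm=\frac{2u_1^2(1+u_1)+u_2^2(3+2u_1)}{4|1+u|^3}.
$$
The divergence is positive for $u\ne0$, $u_1>-1$. So the same is true of
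$$
\Theta(u)=\int_0^1\tau\,\Big(\operatorname{div}\frac Wm\Big)(\tau u)\,d\tau .
$$
By the Poincaré lemma there is a smooth $\Psi$ on the half-plane $u_1>-1$ with
$$
\frac{W_1du_2-W_2du_1}m=d\Psi+\Theta\,(u_1du_2-u_2du_1).
$$
Evaluating this identity on $u'=-mv$ gives
$$
\big(3v_1v_2+\eta v_1+\Psi(u)\big)'=\eta\,m\,\Theta(u).
$$
On the compact part of $\mathcal Q$ where $\eta$ has the given value, $u$ does not vanish. There the right-hand side has constant sign and is bounded away from zero, while the function being differentiated is bounded. Hence the solution cannot stay in $\mathcal Q$. ∎

**Proposition 5.4.** *Fix $g,\kappa,\delta>0$. There are coherent states $\rho$ with $\operatorname{Tr}\rho N_\alpha\le\delta^2\alpha^2$, a number $s_0>0$ and an error quadrature $X$ such that, at time $t=s_0/(g\alpha)$,*
$$
\operatorname{Tr}\rho_t\mathbf 1(|X|\ge\alpha/4)\longrightarrow1\qquad(\alpha\to\infty).
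$$
*Consequently Theorem 5.2 is false with $\alpha^2$ in place of $R$.*

**Proof.** Take $z(0)=1+\delta'$ and $v(0)=i\delta'$, with $\delta'>0$ small, and let $\rho$ be the corresponding coherent state. By Lemma 5.3 the undamped solution reaches the boundary of $\mathcal Q$ at some time $s_0$. As $\alpha\to\infty$, the solution of (5.6) converges to it uniformly on $[0,s_0]$.

We follow this solution in the manner of Hepp [10]. Put
$$
A=a-\alpha z(s),\qquad B=b+i\alpha v(s),\qquad N_s=A^*A+B^*B .
$$
In this moving frame the linear terms cancel by (5.6). In the time $s$, the Hamiltonian is a quadratic polynomial with bounded coefficients plus $\alpha^{-1}(A^2B^*+A^{*2}B)$. The jump operator is a multiple of $B$.

Let $f(x)=(x+1)/(1+x/\alpha^2)$. This function is bounded and increasing, and its increments over bounded steps are at most $K(1+x/\alpha^2)^{-2}$. The generator in the moving frame therefore maps $f(N_s)$ to a form bounded above by $Kf(N_s)$. By (2.2) and Gronwall's lemma,
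$$
\operatorname{Tr}\rho_tf(N_{s_0})\le e^{Ks_0}.
$$
So $N_{s_0}\le\alpha$ with probability tending to one. By Chebyshev's inequality, each error quadrature is then within $o(\alpha)$ of its classical value with probability tending to one. One of these classical values has modulus $(1/3+o(1))\alpha$. This proves the limit.

Finally, $N_\alpha$ has a Poisson distribution in the state $\rho$. So $\rho$ is within $o(1)$, in trace norm, of a state supported in $N_\alpha\le2\delta^2\alpha^2$. Since $\delta$ is arbitrary and $\lambda t\to0$, the last assertion follows. ∎

**Remark.** Proposition 5.4 concerns excursions away from the code word caused by an initial error. It does not show that they end in a bit flip. The exact order of the bit-flip exponent for $g\alpha\gg\kappa$ remains open.

## References

[1] R. Azouit, A. Sarlette, P. Rouchon: Well-posedness and convergence of the Lindblad master equation for a quantum harmonic oscillator with multi-photon drive and damping. *ESAIM Control Optim. Calc. Var.* **22** (2016), 1353–1369.

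[2] A.M. Chebotarev, F. Fagnola: Sufficient conditions for conservativity of minimal quantum dynamical semigroups. *J. Funct. Anal.* **153** (1998), 382–404.

[3] E.B. Davies: Quantum dynamical semigroups and the neutron diffusion equation. *Rep. Math. Phys.* **11** (1977), 169–188.

[4] A.J. Dragt, D.T. Abell: Symplectic maps and computation of orbits in particle accelerators. *Fields Inst. Commun.* **10** (1996), 59–85.

[5] F. Fagnola, R. Rebolledo: Subharmonic projections for a quantum Markov semigroup. *J. Math. Phys.* **43** (2002), 1074–1082.

[6] F. Ferrari, J. Cohen, V. Savona, F. Minganti: Bit flips, saturation, and quantum chaos in dissipative cat qubits. arXiv:2605.24100 (2026).

[7] M.I. Freidlin, A.D. Wentzell: *Random Perturbations of Dynamical Systems.* Springer, 1984.

[8] P. Gondolf, T. Möbus, C. Rouzé: Energy preserving evolutions over bosonic systems. *Quantum* **8** (2024), 1551.

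[9] M. Hairer, J.C. Mattingly: Yet another look at Harris' ergodic theorem for Markov chains. *Progr. Probab.* **63** (2011), 109–117.

[10] K. Hepp: The classical limit for quantum mechanical correlation functions. *Comm. Math. Phys.* **35** (1974), 265–277.

[11] T. Kato: *Perturbation Theory for Linear Operators.* Springer, 1966.

[12] R. Lescanne et al.: Exponential suppression of bit-flips in a qubit encoded in an oscillator. *Nature Phys.* **16** (2020), 509–513.

[13] R. Liang, R. Robin: Exponential suppression of bit-flip errors in dissipative cat qubits. arXiv:2611.01296 (2026).

[14] M. Mirrahimi et al.: Dynamically protected cat-qubits: a new paradigm for universal quantum computation. *New J. Phys.* **16** (2014), 045014.

[15] R. Robin, P. Rouchon, L.-A. Sellem: Convergence of bipartite open quantum systems stabilized by reservoir engineering. *Ann. Henri Poincaré* **26** (2025); arXiv:2311.10037.

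[16] C. Villani: Hypocoercivity. *Mem. Amer. Math. Soc.* **202** (2009), no. 950.
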